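\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\git}{/\!/}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{introquest}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{introdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
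\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quotients of klt singularities by non-algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hilbert's finiteness theorem and the klt property of reductive quotients extend to a class of actions of arbitrary groups. Let a group act on a complex affine variety of klt type. Assume that it acts semisimply on one finite-dimensional space of anti-pluricanonical sections that is log canonical, also at infinity. Then the ring of invariants is finitely generated and its spectrum is of klt type. The same holds for the ring of locally finite functions, on which the group acts through a reductive algebraic group. For faithful algebraic actions the hypothesis is equivalent to reductivity. It also holds for every group of automorphisms of an affine log Calabi--Yau variety or of a locally acyclic cluster algebra, and for every subgroup of the mapping class group of a punctured surface acting on the character variety of an adjoint group. In general these actions have no Reynolds operator, and the invariants are not a pure subring.
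\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a group $\Gamma$ of automorphisms of a complex affine variety $X$, invariant theory asks whether $\cc[X]^\Gamma$ is finitely generated and how singular its spectrum is. For algebraic groups the answer is governed by reductivity. Reductive groups have finitely generated invariants by Hilbert's theorem, while Nagata's counterexample \cite{Nag65} can be adapted to every non-reductive group \cite{Pop79}. Reductive quotients of smooth varieties are Cohen--Macaulay \cite{HR74} and have rational singularities \cite{Bou87}. Braun, Greb, Langlois and Moraga \cite{BGLM24} proved that reductive quotients even preserve the class of singularities of \emph{klt type}, and Zhuang \cite{Zhu24} extended this to pure subrings.

Many natural groups of automorphisms are not algebraic. Mapping class groups act on character varieties, and cluster modular groups act on cluster varieties, by polynomial maps of unbounded degree. The orbit of a regular function then usually spans an infinite-dimensional space, over which one cannot average. In fact, a single automorphism of a smooth affine variety can have a non-finitely generated ring of invariants (Example~\ref{ex:nonfg}). The aim of this article is to give a notion of reductivity that makes sense for such actions, and to prove that the results above hold for it.

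\subsection{Log reductive actions and their quotients}
A nonzero rational $m$-canonical form is \emph{logarithmic} if its poles have order at most $m$ on every normal birational model. The basic example is $\dlog x_1\wedge\dots\wedge\dlog x_n$. If $X$ is normal, then $\Aut(X)$ acts on $H^0(X,-mK_X)$, and the inverse $1/s$ of a nonzero section $s$ is a rational $m$-canonical form.

\begin{introdef}
A \emph{log canonical system} on a normal affine variety $X$ is a finite-dimensional subspace $V\subset H^0(X,-mK_X)$, with $m\geq1$, that contains a section $s\neq0$ for which $1/s$ is logarithmic. An action of an abstract group $\Gamma$ on $X$ is \emph{log reductive} if some log canonical system is $\Gamma$-stable and semisimple as a $\Gamma$-module.
\end{introdef}

The condition on $s$ says that $(X,\frac1m\ddiv s)$ is log canonical and remains so at infinity. Our main result is the following.

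\begin{introthm}\label{thm:main}
Let $X$ be an affine variety of klt type with a log reductive action of a group $\Gamma$. Then $\cc[X]^\Gamma$ is finitely generated, and $X\git\Gamma:=\Spec\cc[X]^\Gamma$ is of klt type. In particular, $X\git\Gamma$ is Cohen--Macaulay and has rational singularities.
\end{introthm}

Every action of a reductive algebraic group on an affine variety of klt type is log reductive (Proposition~\ref{prop:examples}). Thus Theorem~\ref{thm:main} extends \cite[Thm.~1]{BGLM24}, which we use in the last step of its proof. It is not an instance of descent along pure subrings, since the map $X\to X\git\Gamma$ need not be surjective (Example~\ref{ex:impure}). We show in Section~\ref{subsec:examples} that the theorem fails if $V$ is not required to be semisimple, $1/s$ to be logarithmic, or $s$ to be regular.

As in Geometric Invariant Theory, the quotient can be twisted by a line bundle.

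\begin{introcor}\label{cor:git}
In the situation of Theorem~\ref{thm:main}, let $\mathcal L$ be a $\Gamma$-linearized line bundle on $X$. Then $R=\bigoplus_{k\geq0}H^0(X,\mathcal L^k)^\Gamma$ is finitely generated, and $\Proj R$ is empty or of klt type.
\end{introcor}

\subsection{Locally finite functions}
Let $\cc[X]_\fin$ be the algebra of regular functions whose $\Gamma$-orbit spans a finite-dimensional space. Theorem~\ref{thm:main} comes from the following structure theorem.

\begin{introthm}\label{thm:fin}
Let $X$ be an affine variety of klt type, and let $\Gamma$ act on $X$ preserving a log canonical system $V$. Then the following statements hold:
\begin{enumerate}
\item $\cc[X]_\fin$ is finitely generated and its spectrum is of klt type.
\item $\Gamma$ acts on this spectrum through a homomorphism with Zariski dense image to a linear algebraic group $G$ acting algebraically.
\item If $V$ is semisimple, then $G$ is reductive. If $\dim V=1$, then $G^0$ is a torus.
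\end{enumerate}
\end{introthm}

Hence, if the single module $V$ is semisimple, then so is every finite-dimensional submodule of $\cc[X]$. In particular, an algebraic group with a faithful log reductive algebraic action on $X$ is reductive.

\subsection{Quotients of affine log Calabi--Yau varieties}
On some varieties every action is log reductive. Call a klt affine variety \emph{log Calabi--Yau} if it is the complement of a reduced divisor $D$ in a projective log canonical pair $(\overline X,D)$ with $K_{\overline X}+D\sim_\qq0$. See \cite{Liu26} for recent work on the automorphisms of such varieties.

\begin{introcor}\label{cor:cy}
Let $X$ be a klt affine variety with a logarithmic pluricanonical form that has neither zeros nor poles on $X$, for instance an affine log Calabi--Yau variety. Then, for every subgroup $\Gamma\subset\Aut(X)$, the algebra $\cc[X]^\Gamma$ is finitely generated and $X\git\Gamma$ is of klt type.
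\end{introcor}

For a subgroup of $\mathrm{GL}_n(\zz)$ acting on a torus this is classical, because the group permutes the monomials \cite{Lor05}. Invariants of cluster modular groups were studied by Kaufman \cite{Kau20}, who described them in affine type. We obtain a statement for all groups of automorphisms, whether or not they respect the clusters.

\begin{introcor}\label{cor:cluster}
Let $\mathcal A$ be a locally acyclic cluster algebra over $\cc$, with its frozen variables inverted. For every group $\Gamma$ of $\cc$-algebra automorphisms of $\mathcal A$, the algebra $\mathcal A^\Gamma$ is finitely generated and its spectrum is of klt type.
\end{introcor}

\subsection{Mapping class groups and character varieties}
For $\mathrm{SL}_2$, the functions on the character variety of a surface have a basis indexed by multicurves, which the mapping class group permutes; see for instance \cite{CM12}. The next result holds in every rank and does not use a basis.

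\begin{introthm}\label{thm:char}
Let $S$ be obtained from a closed connected oriented surface by removing $b\geq1$ points, and assume $\chi(S)<0$. Let $H$ be a connected semisimple group of adjoint type, and set $X=\Hom(\pi_1(S),H)\git H$. For every subgroup $\Gamma$ of the mapping class group of $S$, the algebra $\cc[X]^\Gamma$ is finitely generated and $X\git\Gamma$ is of klt type.
\end{introthm}

By Proposition~\ref{prop:examples}, the conclusions of Corollary~\ref{cor:cy} and Theorem~\ref{thm:char} also hold for the diagonal action on $X\times M$, for any finite-dimensional semisimple representation $M$ of $\Gamma$.

\subsection{Techniques used and outline of the paper}
We separate the action into an algebraic part and a log Calabi--Yau part. Section~\ref{sec:prelim} contains preliminaries and examples. In Section~\ref{sec:subfields} we give a criterion for $\cc[X]\cap L$ to be finitely generated and of klt type, where $L\subset\cc(X)$ is a subfield. Here the finite generation of log canonical rings \cite{BCHM10} takes the place of the Reynolds operator. In Section~\ref{sec:factor} we construct the largest equivariant rational image $W$ of $X$ on which $\Gamma$ acts by projective transformations. Maximality forces the fibres of $X\dashrightarrow W$ to have logarithmic Kodaira dimension at most zero, which is what the criterion requires. In Section~\ref{sec:reductive} we show that the Zariski closure of $\Gamma$ in $\Aut(W)$ is reductive. Otherwise the fibration would be topologically trivial over a family of affine lines, and Hodge theory excludes this. The main theorems are proved in Section~\ref{sec:proofs} and the applications in Section~\ref{sec:applications}.

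\subsection{Related work and open questions}
Equivariant rational maps to algebraic actions are a familiar tool in algebraic dynamics; see the translational systems of \cite{BMS24} and the dynamical Iitaka fibrations discussed in \cite{MWY25}. Proposition~\ref{prop:reductive} is a relative version of Iitaka's observation that $\G_a$ does not act nontrivially on a variety of non-negative logarithmic Kodaira dimension \cite{Iit77}. Log Calabi--Yau compactifications of character varieties, which we do not need, are studied in \cite{AB26,Su26}.

Our results do not settle Smith's conjecture on $F$-regular type or the question on log canonical quotients, both of which are discussed in \cite{BGLM24}. The second has an analogue in our setting. Remark~\ref{rem:lc} reduces its finite generation part to the finite generation of log canonical rings of log canonical pairs.

\begin{introquest}
Let $\Gamma$ act log reductively on a normal affine variety $X$ that is not of klt type. Is $X\git\Gamma$ a variety of log canonical type?
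\end{introquest}

\section{Preliminaries}\label{sec:prelim}

We work over $\cc$. Varieties are irreducible, and reductive groups need not be connected. We write snc for simple normal crossing and follow \cite{KM98} for singularities of pairs. A normal variety $X$ is \emph{of klt type} if $(X,\Delta)$ is klt for some effective $\qq$-divisor $\Delta$. Such a variety has rational singularities and is therefore Cohen--Macaulay \cite[Thm.~5.22]{KM98}. We use the following two results.

\begin{theorem}[{\cite[Thms.~1 and 2]{BGLM24}}]\label{thm:bglm}
A quasi-projective good quotient of a variety of klt type by a reductive group is of klt type.
\end{theorem}

\begin{theorem}[{\cite[Thm.~5.2]{FM00}, \cite[Thm.~1.2, Cor.~1.1.2]{BCHM10}}]\label{thm:bchm}
Let $(Y,\Theta)$ be a projective klt pair with rational coefficients and $\kappa(Y,K_Y+\Theta)\geq0$. Then its log canonical ring is finitely generated, and the $\Proj$ of this ring is of klt type.
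\end{theorem}

Indeed, by \cite{FM00} the ring agrees, up to Veronese subrings, with that of a klt pair of log general type. By \cite{BCHM10} this pair has a log canonical model, which is klt.

\subsection{Logarithmic forms}
Let $X$ be a normal variety and $K=\cc(X)$. A \emph{divisor of $K$} is a prime divisor on a normal variety with function field $K$, identified with its valuation. It need not have a centre on $X$. We say that it is \emph{on $X$} if it is a prime divisor of $X$. For a nonzero rational $m$-canonical form $\omega$ and a divisor $E$ of $K$, set
\[
a(E,\omega):=1+\tfrac1m\ord_E(\omega).
\]
This is the log discrepancy of $E$ with respect to the sub-pair $(Y,-\frac1m\ddiv_Y\omega)$, for any normal projective model $Y$ of $K$. The form $\omega$ is logarithmic if and only if $a(E,\omega)\geq0$ for all $E$. It suffices to check this on one smooth projective model on which the poles of $\omega$ have snc support. The same is true of the condition that $a(E,\omega)>0$ for all $E$. If $s\in H^0(X,-mK_X)$ is nonzero, then $a(E,1/s)\leq1$ for all $E$ on $X$.

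\begin{lemma}\label{lem:forms}
The following statements hold:
\begin{enumerate}
\item Tensor products of logarithmic forms are logarithmic, and so are their external products on product varieties.
\item A form is logarithmic if and only if its pull-back under a finite extension of function fields is logarithmic.
\item Let $\pi\colon U\to S$ be a smooth morphism of smooth varieties, $\omega$ a logarithmic $m$-canonical form without zeros or poles on $U$, and $\eta$ a volume form without zeros or poles on $S$. Then $\omega/\pi^*\eta^m$ restricts to a logarithmic form on each component of a general fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is checked on snc models. For (2), if $E'$ lies over $E$ with ramification index $e$, then $a(E',\omega)=e\cdot a(E,\omega)$ by the Riemann--Hurwitz formula. For (3), choose a smooth compactification of $U$ over $S$ with snc boundary $D$. Then $\omega$ is a section of $m(K+D)$. A general fibre is smooth and meets $D$ in an snc divisor, so the claim follows by adjunction.
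\end{proof}

\subsection{Log canonical systems}
The first lemma lets us control a boundary at infinity.

\begin{lemma}\label{lem:klt-section}
Let $X$ be an affine variety of klt type. There are $m\geq1$ and a nonzero $s\in H^0(X,-mK_X)$ with $a(E,1/s)>0$ for every divisor $E$ of $\cc(X)$.
\end{lemma}

\begin{proof}
Let $(X,\Delta)$ be klt, and choose $m\geq2$ with $m(K_X+\Delta)$ Cartier. As $X$ is affine, the subsheaf $\oo_X(-m(K_X+\Delta))$ of $\oo_X(-mK_X)$ is globally generated. For a general section $s_0$ of it, the pair $(X,\frac1m\ddiv s_0)$ is klt.

Embed $X$ in $\af^N$, and let $Y$ be a resolution of its closure in $\pp^N$. Let $D_\infty$ be the pull-back of the hyperplane at infinity and $B_0=\frac1m\ddiv_Y s_0$. We may assume that the union of their supports is snc. The components of $B_0$ outside $D_\infty$ have centres on $X$, so their coefficients are less than $1$. If $f$ is a general polynomial of degree $d$, then $\ddiv_Yf=F-dD_\infty$, where $F$ is a general member of a base point free system. Hence
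\[
\tfrac1m\ddiv_Y(fs_0)=B_0+\tfrac1mF-\tfrac dmD_\infty
\]
has snc support, and its coefficients are less than $1$ for $d\gg0$. Take $s=fs_0$.
\end{proof}

\begin{proposition}\label{prop:examples}
The following statements hold:
\begin{enumerate}
\item An algebraic action of a linear algebraic group on an affine variety of klt type preserves a log canonical system. It is log reductive if the group is reductive.
\item If $\Gamma$ acts log reductively on $X_1$ and on $X_2$, then it does so on $X_1\times X_2$.
\item If $\Gamma$ acts log reductively on $X$, then it does so on the total space of every $\Gamma$-linearized line bundle on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the space $H^0(X,-mK_X)$ is a rational representation. Take the submodule generated by the section of Lemma~\ref{lem:klt-section}.

For (2), let $V_i\subset H^0(X_i,-m_iK_{X_i})$ be semisimple log canonical systems. The Zariski closure of $\Gamma$ in $\mathrm{GL}(V_1\oplus V_2)$ is reductive, so all quotients of tensor products of the $V_i$ are semisimple. Replacing each $V_i$ by the image of a symmetric power, we may assume $m_1=m_2$. Then $V_1\otimes V_2$ is a log canonical system by Lemma~\ref{lem:forms}(1).

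For (3), let $e$ be the Euler vector field along the fibres. It is $\Gamma$-invariant, so $V\otimes e^m\cong V$ as $\Gamma$-modules. In a rational fibre coordinate $t$, the inverse of $s\otimes e^m$ is $(1/s)\otimes(\dlog t)^m$. This is logarithmic if $1/s$ is.
\end{proof}

If $M$ is a finite-dimensional semisimple representation of $\Gamma$, then the Zariski closure of $\Gamma$ in $\mathrm{GL}(M)$ is reductive. By (1), the action of $\Gamma$ on $M$ is log reductive.

\subsection{Examples}\label{subsec:examples}
Nagata's counterexample \cite{Nag65} is a linear action of a unipotent group on $\af^n$. It preserves a log canonical system by Proposition~\ref{prop:examples}(1), so semisimplicity is needed in Theorem~\ref{thm:main}. It also fixes the section $\partial_1\wedge\dots\wedge\partial_n$ of $-K$, so the condition at infinity is needed. The remaining examples are actions of $\zz$.

\begin{construction}\label{constr}
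Let $Y$ be a smooth variety and $y,z\in\oo(Y)$. Assume that $y$ is non-constant, that $1+y$ is invertible, and that $Y_y$ and $Y_z$ are affine and cover $Y$. Set
\[
X:=\{(p,x)\in Y\times\af^1\mid u\neq0\},\qquad u:=z+yx.
\]
The functions $y,z$ generate the unit ideal of $\oo(X)$, and $X_y$, $X_z$ are affine. So $X$ is smooth and affine. The automorphism $\gamma(p,x)=(p,x+u)$ satisfies $\gamma^*u=(1+y)u$. Since $X_y\cong Y_y\times\G_m$ with coordinate $u$, every invariant function comes from $Y_y$. As $X\to Y$ is smooth and surjective, we get $\cc[X]^{\gamma}=\oo(Y)$.
\end{construction}

\begin{example}\label{ex:impure}
Let $Y$ be the complement in $\af^2_{y,z}$ of the origin and of the line $y=-1$. The logarithmic form
\[
\dlog y\wedge\dlog z\wedge\dlog u=\frac{dy\wedge dz\wedge dx}{zu}
\]
is $\gamma$-invariant and its inverse is regular on $X$. So the action is log reductive. The ring of invariants is $\cc[y,z,(1+y)^{-1}]$, and its maximal ideal $(y,z)$ generates the unit ideal of $\cc[X]$. Hence the invariants are not a pure subring, and there is no Reynolds operator.
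\end{example}

\begin{example}\label{ex:nonfg}
There is a smooth quasi-affine variety $Y_0$ whose ring of functions $A$ is not finitely generated \cite{Nag65,Win03}. Write $Y_0=\overline Y\setminus V(I)$ with $\overline Y$ affine. Choose $0\neq y\in I$, and then $z\in I$ not vanishing on any component of $\{y=0\}\cap Y_0$. The complement of $\overline Y_y\cup\overline Y_z$ in $Y_0$ has codimension at least two. Let $Y$ be the part of this union where $1+y\neq0$, so that $\oo(Y)=A_{1+y}$. Since $A_y$ is finitely generated and $A$ is not, $A_{1+y}$ is not finitely generated. Thus Construction~\ref{constr} gives an automorphism whose invariants are not finitely generated. It fixes the logarithmic form $\dlog f_1\wedge\dots\wedge\dlog f_r\wedge\dlog u$ for any transcendence basis $f_1,\dots,f_r$ of $\cc(Y)$. So the regularity of $s$ is needed in Theorem~\ref{thm:main}.
\end{example}

\section{Fibrations of logarithmic Kodaira dimension zero}\label{sec:subfields}

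In this section there is no group. We start with a standard use of Theorem~\ref{thm:bchm}.

\begin{lemma}\label{lem:open}
Let $Y$ be a smooth projective variety and $B$ a $\qq$-divisor with snc support, with coefficients less than $1$, and with $K_Y+B\sim_\qq0$. Let $T$ be a reduced divisor containing every component of $B$ with negative coefficient. Then $\oo(Y\setminus T)$ is finitely generated and its spectrum is of klt type.
\end{lemma}

\begin{proof}
Write $B=B^+-B^-$ with $B^\pm$ effective and without common components. For a small rational $\delta>0$, the pair $(Y,B^++\delta T)$ is klt, and
\[
K_Y+B^++\delta T\sim_\qq N:=B^-+\delta T.
\]
For sufficiently divisible $r$, Theorem~\ref{thm:bchm} shows that $R=\bigoplus_{k\geq0}H^0(Y,krN)$ is finitely generated and that $\Proj R$ is of klt type. Let $t\in R_1$ be the section with divisor $rN$. Since $N$ is effective with support $T$, the ring $\oo(Y\setminus T)$ is the degree zero part of $R[t^{-1}]$. Its spectrum is therefore an open subset of $\Proj R$.
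\end{proof}

Let $q\colon U\to W$ be a dominant morphism from a smooth quasi-projective variety to a projective variety. Choose a smooth projective variety $Y\supset U$ with snc boundary $D=Y\setminus U$, to which $q$ extends. The rank of $q_*\oo_Y(m(K_Y+D))$ is the $m$-th \emph{logarithmic plurigenus} of the generic fibre of $U\to W$. It depends only on that fibre.

\begin{proposition}\label{prop:subfield}
Let $X$ be an affine variety of klt type, and let $s\in H^0(X,-mK_X)$ be nonzero with $1/s$ logarithmic. Let $U\subset X$ be a smooth dense open subset on which $s$ has no zeros, and $q\colon U\to W$ a dominant morphism to a projective variety. Assume that all logarithmic plurigenera of the generic fibre of $q$ are at most one. Then $A:=\cc[X]\cap\cc(W)$ is finitely generated and its spectrum is of klt type.
\end{proposition}

\begin{proof}
Choose $(Y,D)$ as above so that $Y$ also maps to a projective closure of $X$. Then every divisor on $X$ appears on $Y$, and every prime divisor of $Y$ that is not on $X$ is a component of $D$. Call a divisor of $\cc(X)$ \emph{horizontal} if it dominates $W$, and \emph{vertical} otherwise.

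Set $\omega=1/s$, and let $s_1$ be a section as in Lemma~\ref{lem:klt-section}. For a rational number $0<\varepsilon<1$, define
\[
\alpha(E):=(1-\varepsilon)\,a(E,\omega)+\varepsilon\,a(E,1/s_1).
\]
Then $\alpha(E)>0$ for all $E$, and $\alpha(E)\leq1$ for all $E$ on $X$. We take $\varepsilon$ so small that
\begin{equation}\label{eq:eps}
\alpha(E)\leq1\quad\text{for every component $E$ of $D$ with $a(E,\omega)=0$.}
\end{equation}
Let $Y'\to Y$ be a resolution on which the divisors of $s$ and $s_1$, together with the finitely many prime divisors that are not on $X$, have snc support. Set $B=\sum_{E\subset Y'}(1-\alpha(E))E$. Its coefficients are less than $1$, and $K_{Y'}+B\sim_\qq0$.

Let $T$ be the sum of the prime divisors $E\subset Y'$ that are not on $X$ and that are vertical or satisfy $\alpha(E)>1$. It contains all negative components of $B$. By Lemma~\ref{lem:open}, it suffices to prove that
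\begin{equation}\label{eq:ring}
A=\oo(Y'\setminus T).
\end{equation}
The poles of an element of $A$ are vertical and are not on $X$. This gives one inclusion.

Conversely, let $f\in\oo(Y'\setminus T)$. Since $X$ is normal and $T$ contains no divisor on $X$, we have $f\in\cc[X]$. Let $E\subset Y$ be a horizontal pole of $f$. Then $E$ is not on $X$ and $\alpha(E)>1$. So $E$ is a component of $D$, and $a(E,\omega)>0$ by \eqref{eq:eps}. Now $\omega$ is regular on $U$ and logarithmic, so it is a section of $m(K_Y+D)$. We have just seen that this section vanishes along every horizontal pole of $f$. For $l\gg0$, both $\omega^l$ and $f\omega^l$ therefore lie in the generic stalk of $q_*\oo_Y(lm(K_Y+D))$. This stalk has dimension at most one over $\cc(W)$. Hence $f\in\cc(W)$, which proves \eqref{eq:ring}.
\end{proof}

\begin{remark}\label{rem:lc}
Suppose that $X$ is only normal. The second paragraph of the proof of Lemma~\ref{lem:klt-section}, applied to $s_0=s^2$, gives a section $s_1$ such that $1/s_1$ is logarithmic and every $E$ with $a(E,1/s_1)=0$ has a centre on $X$. Run the proof above, but omit from $T$ the divisors with $\alpha(E)=0$. Regular functions on $X$ have no poles along them, so \eqref{eq:ring} still holds. The pair $(Y',B^++\delta T)$ is now log canonical. Thus $A$ is finitely generated provided that log canonical rings of projective log canonical pairs are. This would follow from the results on minimal models and abundance announced in \cite{OAI26a,OAI26b}. Granting it, the finite generation statements of Theorems~\ref{thm:main} and~\ref{thm:fin} hold for every normal affine $X$, because the next two sections do not use the klt condition. We do not rely on this remark elsewhere.
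\end{remark}

\section{The maximal algebraic factor}\label{sec:factor}

In this section, $X$ is a normal affine variety with an arbitrary action of a group $\Gamma$, and $K=\cc(X)$. We construct the fibration to which Proposition~\ref{prop:subfield} will be applied.

\begin{definition}
An \emph{algebraic factor} is a dominant $\Gamma$-equivariant rational map $X\dashrightarrow W$ to a projective variety on which $\Gamma$ acts by automorphisms that preserve the isomorphism class of an ample line bundle.
\end{definition}

For instance, an equivariant rational map to a projective space on which $\Gamma$ acts by projective transformations is an algebraic factor onto the closure of its image.

\begin{lemma}\label{lem:maximal}
There is an algebraic factor $q\colon X\dashrightarrow W$ such that $\cc(W)\subset K$ contains the function field of every algebraic factor.
\end{lemma}

\begin{proof}
The subfield of $K$ generated by the function fields of all algebraic factors is finitely generated over $\cc$. So it is generated by those of finitely many factors $W_1,\dots,W_r$. Let $W$ be the closure of the image of $X$ in $W_1\times\dots\times W_r$.
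\end{proof}

We fix such a \emph{maximal algebraic factor} $q\colon X\dashrightarrow W$ and a very ample line bundle $\mathcal H$ on $W$ whose class is $\Gamma$-invariant. The automorphisms of $W$ that preserve this class form a closed subgroup of a projective linear group. We let $G$ be the Zariski closure of the image of $\Gamma$ in it. Thus $G$ is a linear algebraic group acting faithfully on $W$, and every $\Gamma$-stable Zariski open subset of $W$ is $G$-stable.

\begin{proposition}\label{prop:fibres}
Let $U\subset X$ be a smooth $\Gamma$-stable dense open subset on which $q$ is a morphism. Then the following statements hold:
\begin{enumerate}
\item All logarithmic plurigenera of the generic fibre of $U\to W$ are at most one.
\item There is a smooth $G$-stable dense open subset $W^\circ\subset W$ over which $U\to W$ is smooth, surjective, and a locally trivial fibration in the Euclidean topology.
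\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (1). Let $Y\supset U$ be a smooth projective compactification with snc boundary $D$ to which $q$ extends. Fix $m\geq1$. Choose $c$ so that $q_*\oo_Y(m(K_Y+D))\otimes\mathcal H^c$ is globally generated, and let $R$ be its space of global sections. We may assume $R\neq0$.

Since $(Y,D)$ is log canonical, $R$ consists of exactly those $\tau\in H^0(U,\omega_U^m\otimes q^*\mathcal H^c)$ that satisfy
\[
\ord_E(\tau/h^c)\geq-m
\]
for every divisor $E$ of $K$, where $h$ is a generator of $\mathcal H$ at the centre of $E$ on $W$. This description does not involve $Y$, and it is preserved by $\Gamma$. For $\gamma\in\Gamma$, an isomorphism $\gamma^*\mathcal H\cong\mathcal H$ is unique up to a scalar. So $\Gamma$ acts on $\pp(R^\vee)$ by projective transformations, and the rational map $X\dashrightarrow\pp(R^\vee)$ is equivariant. By the maximality of $W$, the ratio of any two nonzero elements of $R$ lies in $\cc(W)$. As $R$ spans the generic stalk of our sheaf, its rank is one.

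For (2), let $W^\circ$ be the union of all smooth Zariski open subsets of $W$ over which $U\to W$ has the three properties. These properties are local on $W$, so they hold over $W^\circ$. The set $W^\circ$ is non-empty by generic smoothness and by generic topological triviality \cite[Cor.~5.1]{Ver76}. It is $\Gamma$-stable by construction, hence $G$-stable.
\end{proof}

\begin{proposition}\label{prop:fin}
We have $\cc[X]_\fin=\cc[X]\cap\cc(W)$. The action of $G$ on $\cc(W)$ preserves this algebra and makes it a rational $G$-module.
\end{proposition}

\begin{proof}
Let $f\in\cc[X]_\fin$. The span of $1$ and the orbit of $f$ defines an algebraic factor, so $f\in\cc(W)$.

Conversely, let $U$ be the intersection of the smooth locus of $X$ with the domain of definition of $q$. It is $\Gamma$-stable. Take $W^\circ$ as in Proposition~\ref{prop:fibres}. Since $U\to W$ is smooth and surjective over $W^\circ$, the algebra $A=\cc[X]\cap\cc(W)$ is contained in $\oo(W^\circ)$. The latter is a rational $G$-module, being the ring of functions on a $G$-variety. As $\Gamma$ is Zariski dense in $G$, the $\Gamma$-stable subspace $A$ is a $G$-submodule. In particular, $A\subset\cc[X]_\fin$.
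\end{proof}

\section{Reductivity on the maximal algebraic factor}\label{sec:reductive}

In this section, we show that a semisimple log canonical system forces $G$ to be reductive. The obstruction to unipotent subgroups is the following lemma.

\begin{lemma}\label{lem:line}
Let $F$ be a smooth variety with a morphism $F\to\af^1$ that is a locally trivial fibration in the Euclidean topology. Then $F$ has no logarithmic pluricanonical form that is regular and nowhere zero.
\end{lemma}

\begin{proof}
Suppose that $\omega$ is such an $m$-canonical form, and let $d=\dim F$. The $m$-th roots of $\omega$ in the canonical bundle form a finite \'etale cover of $F$. Let $\widetilde F$ be a component of this cover. It carries a nowhere vanishing $d$-form $\theta$ whose $m$-th power is the pull-back of $\omega$. By Lemma~\ref{lem:forms}(2), $\theta$ has at most simple poles on an snc compactification of $\widetilde F$. The logarithmic Hodge--de Rham spectral sequence degenerates at the first page \cite[Cor.~3.2.13]{Del71}, so the class of $\theta$ in $H^d(\widetilde F,\cc)$ is nonzero.

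On the other hand, $\widetilde F\to\af^1$ is a Serre fibration over a contractible space. So restriction to a fibre is an isomorphism on cohomology. A general fibre is a complex manifold of dimension $d-1$, on which the holomorphic $d$-form $\theta$ restricts to zero. This is a contradiction.
\end{proof}

We keep the notation of Section~\ref{sec:factor}. Assume in addition that $\Gamma$ preserves a log canonical system $V\subset H^0(X,-mK_X)$, and fix $s\in V$ with $1/s$ logarithmic. The map $X\dashrightarrow\pp(V^\vee)$ gives an algebraic factor. Hence the ratios $s'/s$, for $s'\in V$, lie in $\cc(W)$. Let $W_s\subset W$ be the dense open subset where all of them are regular.

Let $U_V\subset X$ be the set of smooth points at which $q$ is defined and some element of $V$ does not vanish. It is dense, open and $\Gamma$-stable. From $s'=(s'/s)\,s$ we see that
\begin{equation}\label{eq:nozero}
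s\text{ has no zeros on }U_V\cap q^{-1}(W_s).
\end{equation}

\begin{proposition}\label{prop:reductive}
No subgroup of $G$ isomorphic to $\G_a$ fixes all the ratios $s'/s$. Consequently, $G$ is reductive if $V$ is semisimple, and $G^0$ is a torus if $\dim V=1$.
\end{proposition}

\begin{proof}
Suppose that $N\cong\G_a$ is such a subgroup. Then $W_s$ is $N$-stable. Let $W^\circ$ be given by Proposition~\ref{prop:fibres}(2) for $U_V$. The group $N$ acts nontrivially on $W^\circ\cap W_s$, and so its general stabilizer is trivial. By Rosenlicht's cross-section theorem \cite[Thm.~10]{Ros56}, $W^\circ\cap W_s$ contains a dense open subset isomorphic to $S\times\af^1$. After shrinking $S$, we may assume that it is smooth with trivial canonical bundle.

For a general point $\sigma\in S$, let $F$ be a component of the preimage of $\{\sigma\}\times\af^1$ in $U_V$. By the choice of $W^\circ$, the variety $F$ is smooth and $F\to\af^1$ is a locally trivial fibration. By \eqref{eq:nozero}, the form $1/s$ has neither zeros nor poles on the preimage of $S\times\af^1$. By Lemma~\ref{lem:forms}(3), it induces a regular and nowhere vanishing logarithmic form on $F$. This contradicts Lemma~\ref{lem:line} and proves the first assertion.

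If $\dim V=1$, then the ratios are constant. So $G$ contains no copy of $\G_a$, and $G^0$ is a torus.

Now assume that $V$ is semisimple. Let $\widehat G$ be the Zariski closure of the image of $\Gamma$ in $G\times\mathrm{GL}(V)$. The closure of the graph of $W\dashrightarrow\pp(V^\vee)$ is $\Gamma$-stable, so this rational map is $\widehat G$-equivariant. The module $V$ is semisimple for $\widehat G$, so the unipotent radical $R_u(\widehat G)$ acts trivially on it. The projection $\widehat G\to G$ is surjective and therefore maps $R_u(\widehat G)$ onto $R_u(G)$. It follows that $R_u(G)$ fixes all the ratios $s'/s$. By the first assertion, $R_u(G)$ is trivial.
\end{proof}

\section{Proofs of the main theorems and of the GIT corollary}\label{sec:proofs}

We now combine the three preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Let $q\colon X\dashrightarrow W$, $G$, $s$, $W_s$ and $U_V$ be as in Section~\ref{sec:reductive}. Set $U=U_V\cap q^{-1}(W_s)$. The section $s$ has no zeros on $U$ by \eqref{eq:nozero}. The morphisms $U\to W$ and $U_V\to W$ have the same generic fibre, and its logarithmic plurigenera are at most one by Proposition~\ref{prop:fibres}(1). By Proposition~\ref{prop:subfield}, the algebra $\cc[X]\cap\cc(W)$ is finitely generated and its spectrum is of klt type. By Proposition~\ref{prop:fin}, this algebra equals $\cc[X]_\fin$ and $G$ acts algebraically on its spectrum. This proves (1) and (2). Item (3) is Proposition~\ref{prop:reductive}.
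\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the reductive group of Theorem~\ref{thm:fin}. Invariant functions are locally finite, and $\Gamma$ has Zariski dense image in $G$. Hence
\[
\cc[X]^\Gamma=(\cc[X]_\fin)^\Gamma=(\cc[X]_\fin)^G.
\]
Since $\cc[X]_\fin$ is finitely generated, so is this ring, by Hilbert's theorem. Since $\Spec\cc[X]_\fin$ is of klt type, so is its quotient by $G$, by Theorem~\ref{thm:bglm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:git}]
The total space $X'$ of $\mathcal L^{-1}$ is affine and smooth over $X$, so it is of klt type. The action on $X'$ is log reductive by Proposition~\ref{prop:examples}(3). By Theorem~\ref{thm:main}, the ring $R=\cc[X']^\Gamma$ is finitely generated and $\Spec R$ is of klt type. If $\Proj R$ is non-empty, it is a good quotient of an open subset of $\Spec R$ by $\G_m$, and Theorem~\ref{thm:bglm} applies.
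\end{proof}

\section{Proofs of the applications}\label{sec:applications}

In each case we exhibit a $\Gamma$-stable log canonical system of dimension one. Such a system is automatically semisimple.

\subsection{Log Calabi--Yau varieties and cluster algebras}

\begin{proof}[Proof of Corollary~\ref{cor:cy}]
If $X=\overline X\setminus D$ is log Calabi--Yau, then a generator of $m(K_{\overline X}+D)$ is a logarithmic form without zeros or poles on $X$.

In general, let $\omega$ be such an $m$-canonical form. For $\gamma\in\Aut(X)$ we have $\gamma^*\omega=u_\gamma\omega$ with $u_\gamma$ a unit on $X$. Let $E_1,\dots,E_r$ be the boundary divisors of a normal projective compactification of $X$. Since $\gamma^*\omega$ is logarithmic, $\ord_{E_i}(u_\gamma)\geq-m\,a(E_i,\omega)$. Also $\sum_i\ord_{E_i}(u_\gamma)\deg E_i=0$, with degrees taken in a projective embedding. Hence only finitely many divisors occur as $\ddiv(u_\gamma)$. A rational function on a normal projective variety is determined up to a scalar by its divisor, so the orbit of the line $\cc\omega$ is finite.

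Let $\omega'$ be the tensor product of generators of the lines in this orbit. It is logarithmic by Lemma~\ref{lem:forms}(1) and has no zeros on $X$. Thus $1/\omega'$ spans an $\Aut(X)$-stable log canonical system, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cluster}]
By \cite{BMRS15}, $\Spec\mathcal A$ is a normal affine variety with canonical singularities. Moreover, its canonical module is freely generated by $\dlog x_1\wedge\dots\wedge\dlog x_n$, where $x_1,\dots,x_n$ is any cluster. This form is logarithmic, so Corollary~\ref{cor:cy} applies.
\end{proof}

\subsection{Character varieties}
Let $S$, $H$ and $X$ be as in Theorem~\ref{thm:char}. The group $\pi_1(S)$ is free of rank $k\geq2$, so $X=H^k\git H$ is of klt type by Theorem~\ref{thm:bglm}.

Let $\mathcal P$ be the moduli stack of $H$-local systems on $S$ with a monodromy-invariant Borel subgroup at each puncture. The forgetful map $\mathcal P\to[H^k/H]$ is projective. Generically it is a Galois covering, whose group $\mathfrak W$ is the product of $b$ copies of the Weyl group. So regular functions on $\mathcal P$ are integral over $\cc[X]$, and $\cc(\mathcal P)^{\mathfrak W}=\cc(X)$. We use the following results of Goncharov--Shen and Shen, which build on the work of Fock and Goncharov \cite{FG06}.

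\begin{theorem}[{\cite{GS19}, \cite[Thm.~1.1]{She22}}]\label{thm:shen}
The space $\mathcal P$ has a family of birational coordinate systems $(x_1,\dots,x_n)$, the cluster Poisson charts, any two of which are related by mutations. Every mapping class acts by a sequence of mutations followed by an isomorphism of seeds. A rational function on $\mathcal P$ is regular if and only if it is a Laurent polynomial in every chart.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
A mutation inverts one coordinate and multiplies the others by rational functions of that coordinate. Hence the logarithmic form $\omega_0=\dlog x_1\wedge\dots\wedge\dlog x_n$ is independent of the chart and is preserved by the mapping class group, in both cases up to sign. Set $m=|\mathfrak W|$ and
\[
\omega:=\bigotimes_{w\in\mathfrak W}w^*\omega_0.
\]
This form is $\mathfrak W$-invariant, so it is a rational $m$-canonical form on $X$. It is logarithmic by Lemma~\ref{lem:forms}(1) and (2). The mapping class group preserves the subfield $\cc(X)\subset\cc(\mathcal P)$, so it normalizes $\mathfrak W$. It therefore preserves $\omega$ up to sign.

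It remains to show that $1/\omega$ is regular. For $f_1,\dots,f_n\in\cc[X]$, consider
\[
J:=\frac{df_1\wedge\dots\wedge df_n}{\omega_0}=\pm\det\Bigl(x_i\frac{\partial f_j}{\partial x_i}\Bigr).
\]
The $f_j$ are Laurent polynomials in every chart, and hence so is $J$. By Theorem~\ref{thm:shen}, $J$ is regular on $\mathcal P$, so it is integral over $\cc[X]$. As $X$ is normal, the norm
\[
\prod_{w\in\mathfrak W}w^*J=\frac{(df_1\wedge\dots\wedge df_n)^m}{\omega}
\]
lies in $\cc[X]$. At any smooth point of $X$ we can choose the $f_j$ to be local coordinates. Thus $1/\omega\in H^0(X,-mK_X)$. It spans a log canonical system that is stable under the mapping class group, and Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\end{document}
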